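\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\def\proof{{\noindent\it Proof: }}
\def\fin{\nolinebreak $\Box$\medskip}
\def\dual{^{\vee}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\OO{\mathcal{O}}
\def\rk{\operatorname{rk}}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\title{Birational geometry of Peskine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A general Peskine sixfold of discriminant $28$ is a smooth Fano variety. We show
that it is birational to the product of $\PP_2$ with a smooth Gushel-Mukai
fourfold. In discriminant $24$ the same holds with a smooth cubic fourfold. We
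also construct an $18$-dimensional family of smooth rational Peskine sixfolds.
Finally, we prove Han's conjecture on the symplectic form of Debarre-Voisin
manifolds.
\end{abstract}

\section{Introduction}
The Palatini threefolds of $\PP_5$ and the Peskine sixfolds of $\PP_9$ are the
known boundary cases for quadratic normality (cf \cite{Ha}, \cite{Pe}). A Palatini
threefold is a $\PP_1$-bundle over a cubic surface, hence rational. We look here
for similar statements about the sixfolds.

Let $V$ be a complex vector space of dimension $10$, and $\PP(V)$ the space of its
lines. For $\alpha\in\bw3V\dual$ and $v\in V$, write $\alpha_v=\alpha(v,\cdot,\cdot)$,
and let $K_v$ be the kernel of this form.

\begin{definition}
The Peskine variety of $\alpha$ is $Y_\alpha=\{v\in\PP(V)\mid \rk\alpha_v\leq6\}$.
The subspaces on which $\alpha$ vanishes form the Debarre-Voisin variety
$Z_\alpha\subset G(6,V)$ and the hyperplane section $\Sigma_\alpha\subset G(3,V)$.
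\end{definition}

These varieties have $20$ moduli. Benedetti and Song studied three divisors of the
moduli space. They are labelled by their discriminant, and defined by the
existence of subspaces as follows (indices are dimensions):
$$\begin{array}{lll}
\mathcal{D}_{22}:&V_3,&\alpha(V_3,V_3,V)=0,\\
\mathcal{D}_{24}:&V_1\subset V_6,&\alpha(V_1,V_6,V)=0,\\
\mathcal{D}_{28}:&V_4\subset V_7,&\alpha(V_4,V_7,V_7)=0.
\end{array}$$
We will use these facts from \cite[Theorem 1.1 and Table 1]{B-S}:
\begin{itemize}
\item[-] $\Sigma_\alpha$ and $Z_\alpha$ are smooth of the expected dimension if and
only if no $V_3$ satisfies $\alpha(V_3,V_3,V)=0$. The variety $Y_\alpha$ is a smooth
sixfold if and only if, in addition, $\rk\alpha_v\geq6$ for all $v\neq0$.
\item[-] For $\alpha$ general in $\mathcal{D}_{28}$, the sixfold $Y_\alpha$ is smooth.
For $\alpha$ general in $\mathcal{D}_{24}$, its only singular point is $V_1$.
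\end{itemize}
When $Y_\alpha$ has dimension $6$, its pfaffian resolution (\cite[section 5.1]{Ha})
shows that it is connected and Cohen-Macaulay. So it is irreducible if its
singularities are isolated.

Benedetti and Faenzi proved in \cite{B-F} that $Y_\alpha$ is rational for $\alpha$
general in $\mathcal{D}_{22}$. They conjectured that the same holds on an open set
of $\mathcal{D}_{24}$ whenever a certain Brauer class vanishes, and Ohmiya proved
this in \cite{Oh}. All these sixfolds are singular. Our main result describes
the birational type of the general member of $\mathcal{D}_{24}$ and $\mathcal{D}_{28}$.

\begin{theorem}\label{main}
\ \begin{itemize}
\item[a)] For $\alpha$ general in $\mathcal{D}_{24}$, the variety $Y_\alpha$ is
birational to $X\times\PP_2$, where $X=Y_\alpha\cap\PP(V_6)$ is a smooth cubic fourfold.
\item[b)] For $\alpha$ general in $\mathcal{D}_{28}$, the smooth variety $Y_\alpha$
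is birational to $W\times\PP_2$, where $W$ is a Gushel-Mukai fourfold, that is, a
smooth section of $G(2,5)$ by a hyperplane and a quadric.
\end{itemize}
\end{theorem}

So on these divisors the rationality problem for $Y_\alpha$ is a stable rationality
problem for fourfolds. To our knowledge, no smooth Peskine variety was known to
be rational. We obtain:

\begin{theorem}\label{rational}
There is a locally closed subvariety of codimension $2$ of $\bw3V\dual$, invariant
under $GL(V)$, on which $Y_\alpha$ is smooth and rational. These sixfolds are
birationally fibred in quintic del Pezzo surfaces over $\PP_2\times\PP_2$.
\end{theorem}

We do not decide whether the very general Peskine variety is rational.
Corollary \ref{vg} says what a positive answer would imply.

\medskip
Section \ref{seccubic} treats the easier case a). Section \ref{secGM} proves b).
There $Y_\alpha$ is fibred over a plane in Gushel-Mukai fourfolds, and the key step
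is to identify the fibres birationally, without extending the function field of
the base. This is done with a quadratic form in $19$ variables and Witt's
cancellation theorem. Section \ref{secrat} proves theorem \ref{rational}.

The last section is independent of the others. From his construction of
pentahedra, Han obtained five planes in the tangent space to $Z_\alpha$ at a
general point, and conjectured that they are Lagrangian
(\cite[Conjecture 5.6]{Ha}). We prove this in theorem \ref{lagr}.

\begin{notation}\label{red}
Let $b$ be a skew-symmetric form on a space $E$, whose restriction $b_0$ to a
subspace $E_0$ is non degenerate. Its reduction along $E_0$ is its restriction to
$E_0^\perp\simeq E/E_0$. It has rank $\rk b-\dim E_0$, and is given by
$$(x,y)\mapsto b(x,y)+b_0^{-1}(\theta_x,\theta_y),\qquad\theta_x=b(x,\cdot)_{|E_0}.$$
This formula fixes the sign of the inverse form $b_0^{-1}$ on $E_0\dual$.
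\end{notation}

\section{Discriminant $24$ and cubic fourfolds}\label{seccubic}
Choose a volume form $\nu$ on $V$, and let $x\neq0$ be such that $\dim K_x\geq4$.
For $y\in K_x\setminus\CC x$, the kernel of $\alpha_y$ contains $x$ and $y$. So
$$\alpha_y^{\wedge4}=\Phi_x(y)\,\nu(x,y,\cdots)$$
for a cubic form $\Phi_x$ on $K_x$. Away from $x$, its zero set is
$Y_\alpha\cap\PP(K_x)$. If $\alpha_y$ has rank $4$, then $\alpha_y^{\wedge3}=0$, so
$\Phi_x$ vanishes to order at least $2$ at $y$.

In this section $\alpha_e$ has rank $4$ for some $e\in V$. We put $V_6=K_e$, and
$X\subset\PP(V_6)$ is the cubic $\Phi_e=0$. The relation of this cubic with
$Z_\alpha$ is studied in \cite{B-F-F-M}.

\begin{lemma}\label{Xsmooth}
For $\alpha$ general in $\mathcal{D}_{24}$, the cubic $X$ is smooth and contains $e$.
\end{lemma}
\proof Let $\alpha$ vary in the linear space defined by $\alpha(e,V_6,V)=0$. For
$z\in V_6\setminus\CC e$, the map $\alpha\mapsto\alpha_z$ is onto
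$\bw2(V/\langle e,z\rangle)\dual$. The pfaffian hypersurface of this space has a
singular locus of codimension $6$ in the space. So $X$ is smooth outside $e$ by
Bertini's theorem. The polynomial $(\alpha_z+t\alpha_e)^{\wedge4}$ has degree at
most $2$ in $t$. Its coefficient $6\alpha_z^{\wedge2}\wedge\alpha_e^{\wedge2}$ of $t^2$
is non zero when $\alpha_z$ has rank $4$ on $V_6$. So $e$ is a smooth point of $X$. \fin

Theorem \ref{main} a) is now a special case of the following.

\begin{proposition}
If $Y_\alpha$ is irreducible of dimension $6$ and $X$ is a smooth cubic fourfold,
then $Y_\alpha$ is birational to $X\times\PP_2$.
\end{proposition}
\proof As $X$ is smooth, $\alpha_z$ has rank exactly $6$ for $z\in X\setminus\{e\}$.
So the planes $\PP(K_z/\CC e)$ form a Zariski locally trivial $\PP_2$-bundle
$\mathcal{P}$ over $X\setminus\{e\}$.

Let $Y^\circ$ be the open set of points $v\in Y_\alpha\setminus\PP(V_6)$ such that
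the line $(e,v)$ is not contained in $Y_\alpha$. It is not empty, because $X$ is not
a cone. For $v\in Y^\circ$, the linear form $\alpha(e,v,\cdot)$ is non zero and
vanishes on $V_6$ and on $K_v$. So $K_v\cap V_6\neq0$, and $e\notin K_v$. If $z$ is a
non zero vector of $K_v\cap V_6$, then $K_z$ contains the independent vectors
$e,z,v$, hence $z\in X\setminus\{e\}$. Therefore
$$I=\{(z,v)\mid v\in Y^\circ,\ z\in\PP(K_v\cap V_6)\}$$
maps onto $Y^\circ$ with linear fibres, and it maps to $\mathcal{P}$ by
$(z,v)\mapsto(z,v\bmod e)$.

The second map is injective. Indeed the line $(e,v)$ lies in $\PP(K_z)$ and avoids
$z$. On this line $\Phi_z$ is a non zero cubic with a double root at $e$, so $v$ is
its only other root. It follows that $\dim I\leq6$. So the general fibre of
$I\to Y^\circ$ is a point, and we get an injective morphism from an open set of
$Y_\alpha$ to the irreducible sixfold $\mathcal{P}$. \fin

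\section{Discriminant $28$ and Gushel-Mukai fourfolds}\label{secGM}
We fix $A\subset V_7$ with $\dim A=4$, and a general $\alpha$ such that
$\alpha(A,V_7,V_7)=0$. Put
$$B=V_7/A,\qquad C=V/V_7,\qquad U=V/A.$$
The restriction of $\alpha$ to $V_7$ comes from a volume form $\nu_B$ on $B$.

\subsection{The projection to $\PP(C)$}
The restriction of $\alpha_v$ to $A$ depends only on the class $c$ of $v$ in $C$.
Call it $\omega_c$, and let $C^\circ\subset\PP(C)$ be the open set where it is non
degenerate. For $v$ over $C^\circ$, let $\beta_v\in\bw2U\dual$ be the reduction of
$\alpha_v$ along $A$. Then $v\in Y_\alpha$ if and only if $\beta_v$ has rank $2$. In
this case we denote by $L_v\subset U\dual$ the plane such that $\beta_v\in\bw2L_v$.
Let $Y_c$ be the fibre of $Y_\alpha\setminus\PP(V_7)$ over $c\in C^\circ$.

The orthogonal $B_c\simeq B$ of $A$ in $V_7$ for $\alpha_v$ also depends only on $c$.
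Adding $x\in V_7$ to $v$ adds $\nu_B(x,\cdot,\cdot)$ to the restriction of $\alpha_v$
to $B_c$. So $c$ has a lift $v_0$, unique modulo $A$, such that $\alpha_{v_0}$
vanishes on $B_c$. Its class $f(c)\in U$ defines an injective morphism
$$f:C^\circ\to\PP(U).$$
We write the vectors of $V_8=A\oplus B_c\oplus\CC v_0$ as $v=a+b+tv_0$. The
restriction of $\beta_v$ to $B$ is $\nu_B(b,\cdot,\cdot)$. If a form of rank $2$ has
this restriction, then $b$ is in its kernel, because this kernel meets $B$. As
$v$ is also in the kernel of $\beta_v$, we obtain:
\begin{equation}\label{inf}
L_v\subset f(c)^\perp\quad\mbox{for all }v\in Y_c.
\end{equation}

\begin{proposition}\label{GM}
For $c$ general, $Y_c$ is a dense open set of a Gushel-Mukai fourfold $W_c$. For
any hyperplane $N$ of $f(c)^\perp$, the set $\{v\in Y_c\mid L_v\subset N\}$ has
dimension at most $2$.
\end{proposition}
\proof Choose $c_2,c_3$ spanning a complement of $V_8$ in $V$. The space
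$U_5=B\oplus\langle c_2,c_3\rangle$ is a complement in $U$ of $f(c)$, and of any
$v\in V_8$ with $t\neq0$. For such a $v$ and for $x\in B_c$ we have
$$\beta_v(x,c_i)=\alpha(v,x,c_i),\qquad\beta_v(c_2,c_3)=\lambda(v)+t^{-1}q(v),$$
where $\lambda(v)=\alpha(v,c_2,c_3)$, $q(v)=\omega_c^{-1}(\theta_2,\theta_3)$ and
$\theta_i=\alpha(v,c_i,\cdot)_{|A}$. Replacing the entry $\beta_v(c_2,c_3)$ by a new
variable $p$ gives a linear map $j:V_8\oplus\CC\to\bw2U_5\dual$. Define
$W_c\subset\PP(V_8\oplus\CC)$ by
\begin{equation}\label{eqW}
j(v,p)\wedge j(v,p)=0,\qquad t\,(p-\lambda(v))=q(v).
\end{equation}
Its open set $t\neq0$ is $Y_c$.

We must show that $j$ is injective and that $W_c$ is smooth of dimension $4$. These
conditions are open, so one example is enough. Fix $\alpha_{|V_8}$. The restrictions
of $\alpha_{c_2}$, $\alpha_{c_3}$ and $\lambda$ to $V_8$ can then be chosen freely. We
take $\alpha_{c_2}$ and $\alpha_{c_3}$ zero on $B_c$, and general otherwise.

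With this choice $j$ maps $B_c\oplus\CC$ onto
$\bw2B\dual\oplus\bw2\langle c_2,c_3\rangle\dual$. It maps $A\oplus\CC v_0$ by a
general linear map to $(B\otimes\langle c_2,c_3\rangle)\dual$. So $j$ is injective.
Moreover the annihilator of $j(\{t=0\})$ is a general pencil in
$B\otimes\langle c_2,c_3\rangle\subset\bw2U_5$, and all its members have rank $4$. So
the hyperplane section $G$ of $G(2,5)$ defined by $j\wedge j=0$ is smooth, and so
is the fourfold $M=G\cap\{t=0\}$.

We claim that the divisor $q=0$ of $M$ has finitely many singular points.
\begin{itemize}
\item[-] Consider a point of $M$ with $a\neq0$. We have
$\theta_i(a)=j(v,p)(b,c_i)=0$. Let the restrictions of $\alpha_{c_2},\alpha_{c_3}$ to
$A$ vary. This does not change $j$, and $(\theta_2,\theta_3)$ is an affine function
of these restrictions, onto $a^\perp\times a^\perp$. On this space
$\omega_c^{-1}(\theta_2,\theta_3)$ is a quadratic form of rank $4$, whose vertex has
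codimension $4=\dim M$. Bertini's theorem gives the claim on the set $a\neq0$.
\item[-] The set $a=0$ of $M$ is the union of the point $p_0$ where $v=0$ and of the
plane $\PP(B_c)$. On this plane $q$ defines a general conic. So the divisor has no
singular point there.
\end{itemize}
Outside this finite set, $W_c$ is smooth along $t=0$. At a point of the finite
set, the second equation of (\ref{eqW}) has differential $(p-\lambda(v))dt-dq$, and
$dt$ is non zero on the tangent space of $G$. At $p_0$ this differential is $p\,dt$.
At the other points it is non zero for $\lambda$ general. Finally, varying
$\lambda$ adds any multiple of $t^2$ to the equation, so $W_c$ is smooth on $t\neq0$
by Bertini's theorem.

By (\ref{inf}) and the isomorphism $f(c)^\perp\simeq U_5\dual$, the point of $G(2,5)$
attached to $v$ is $L_v$. The hyperplane defining $G$ has rank $4$, so it cuts
$G(2,N)$ along a quadric threefold. By Lefschetz's theorem, the degree of any
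divisor of $W_c$ is a multiple of $10$. So $W_c\cap G(2,N)$ has dimension at most
$2$. \fin

\subsection{A quadratic form in $19$ variables}
We will compare two fibres through conic bundles over a common $\PP_3$. This
is the method by which Debarre and Kuznetsov show that period partners are
birational (\cite{D-K}). Here we need a comparison which is rational in $c$, and it
is provided by the following form.

\begin{definition}
Let $\ell\in U\dual$ be non zero on $B$. Let $V_9\subset V$ be its kernel, and
$V_6=V_9\cap V_7$. Let $E_\ell$ be the $19$-dimensional space of linear maps
$\varphi:C\to V_9$ whose composition with $V_9\to C$ is a scalar $t$. Fix a volume
form on $C$, and for a basis $(c_1,c_2,c_3)$ of volume $1$ put
$$F_\ell(\varphi)=t^{-1}\,\alpha(\varphi c_1,\varphi c_2,\varphi c_3).$$
As $\alpha$ vanishes on $V_6$, this is a quadratic form on $E_\ell$. It does not
depend on the basis. We say that $\ell$ is good if $F_\ell$ and its restriction
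to the hyperplane $t=0$ are non degenerate.
\end{definition}

\begin{lemma}\label{good}
A general $\ell$ is good.
\end{lemma}
\proof We only need one good pair $(\alpha,\ell)$. Lift the $c_i$ to $V_9$. The
forms $\eta_i=\alpha_{c_i|V_6}$ can be chosen freely, and on $t=0$ the form $F_\ell$ is
$$(x_1,x_2,x_3)\in V_6^3\longmapsto\eta_1(x_2,x_3)+\eta_2(x_3,x_1)+\eta_3(x_1,x_2).$$
Take $\eta_i=\left(\begin{smallmatrix}0&M_i\\-{}^tM_i&0\end{smallmatrix}\right)$ with
$M_1=I_3$. We obtain a bilinear form on $\CC^9\times\CC^9$ of determinant
$\pm\det(M_2M_3-M_3M_2)$, which is non zero in general. The coefficient
$\alpha(c_1,c_2,c_3)$ of $t^2$ is also free, so $F_\ell$ can be made non degenerate
too. \fin

In the next lemma, $\mathbb{H}$ is the hyperbolic plane.

\begin{lemma}\label{witt}
Let $k$ be an extension of $\CC$. Let $c$ and $\ell$ be defined over $k$, with
$c\in C^\circ$, $\ell$ good and $\ell(f(c))=0$. Then
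$$\Gamma_{c,\ell}=\{v\in Y_c\mid\ell\in L_v\}$$
is a dense open set of a smooth conic. This conic has an equation $q_{c,\ell}$ such
that $F_\ell\simeq8\,\mathbb{H}\perp q_{c,\ell}$ over $k$.
\end{lemma}
\proof The vector $v_0$ is in $V_9$. Choose $c_2,c_3\in V_9$ so that $(c,c_2,c_3)$ has
volume $1$. We have $V_6=A\oplus B'$, where $B'=B_c\cap V_9$ has dimension $2$, and
$B'$ is the kernel of $\alpha_{v_0|V_6}$. Write
$$\varphi c=v\in V_6\oplus kv_0,\qquad\varphi c_i=tc_i+x_i,\qquad
x_i=a_i+b_i\in A\oplus B'\quad(i=2,3).$$
Then
$$F_\ell=t\,\alpha(v,c_2,c_3)+\alpha(v,x_2,c_3)+\alpha(v,c_2,x_3)+\omega_c(a_2,a_3).$$
The variables $a_2,a_3$ give a hyperbolic subspace of dimension $8$. After splitting
it off, the remaining form in $(v,b_2,b_3)$ is
$$Q(v)+\alpha(v,b_2,c_3)+\alpha(v,c_2,b_3),\qquad
Q(v)=t\lambda(v)+q(v)=t\,\beta_v(c_2,c_3).$$
The coefficients of $(b_2,b_3)$ are four linear forms in $v$. They are independent
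on the hyperplane $t=0$. Otherwise some non zero $(0,b_2,b_3)$ would be in the
kernel of the restriction of $F_\ell$ to $t=0$. So their common kernel
$E\subset V_6\oplus kv_0$ has dimension $3$, and $t$ is not identically zero on $E$.
Splitting off four more hyperbolic planes, we get $F_\ell\simeq8\,\mathbb{H}\perp Q_{|E}$.
In particular $q_{c,\ell}=Q_{|E}$ is non degenerate.

Now $v\in\Gamma_{c,\ell}$ if and only if $v\in V_9$ and $\beta_v$ vanishes on $V_9/A$.
This space is spanned by $v$, $B'$, $c_2$ and $c_3$, and $\beta_v$ vanishes on $B'$
since $b\in B'$. So the conditions are $\beta_v(B',c_i)=0$ and $\beta_v(c_2,c_3)=0$.
They say that $v\in E$ and $Q(v)=0$. \fin

\subsection{Proof of theorem \ref{main} b)}
The triples $(c,c_0,\ell)$ with $c\neq c_0$ and $\ell(f(c))=\ell(f(c_0))=0$ form a
$\PP_3$-bundle over an open set of $C^\circ\times C^\circ$. It dominates
$\PP(U\dual)$, because a general hyperplane meets the surface $f(C^\circ)$ along a
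curve. So $\ell$ is good for a general triple, by lemma \ref{good}. Fix a general $c_0$.
Let $J$ be the irreducible fivefold of pairs $(c,\ell)$ such that $(c,c_0,\ell)$
is such a triple and $\ell$ is good. Over $J$ we have two families of affine conics:
$$\mathcal{C}=\{(c,\ell,v)\mid v\in\Gamma_{c,\ell}\},\qquad
\mathcal{C}_0=\{(c,\ell,v)\mid v\in\Gamma_{c_0,\ell}\}.$$
Apply lemma \ref{witt} to $c$ and to $c_0$, over the field $\CC(J)$. The form $F_\ell$
is the same in both cases, so $q_{c,\ell}\simeq q_{c_0,\ell}$ by Witt's cancellation
theorem. Hence $\mathcal{C}$ and $\mathcal{C}_0$ are birational.

Take $c$ general and put $N=f(c)^\perp\cap f(c_0)^\perp$. The fibre of $\mathcal{C}$
over $c$ is an irreducible fourfold. It maps to $Y_c$, and the preimage of $v$ is
contained in $\PP(L_v\cap N)$. By (\ref{inf}) this is a single point unless
$L_v\subset N$. By proposition \ref{GM}, the preimage of the set where
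$L_v\subset N$ has dimension at most $3$. So this fourfold maps birationally to
$Y_c$, and $\mathcal{C}\to Y_\alpha$ is birational.

The same argument, with the hyperplane $N$ of $f(c_0)^\perp$, shows that
$\mathcal{C}_0\to C^\circ\times Y_{c_0}$ is birational. In conclusion, $Y_\alpha$ is
birational to $\PP_2\times W_{c_0}$. \fin

\begin{corollary}\label{vg}
If the very general Peskine variety is rational (resp.\ stably rational), then so
is $W\times\PP_2$ for the Gushel-Mukai fourfolds $W$ of theorem \ref{main} b).
\end{corollary}
\proof Both properties specialize in smooth projective families (\cite{K-T}), and
$Y_\alpha$ is smooth for $\alpha$ general in $\mathcal{D}_{28}$. \fin

\section{Smooth rational Peskine varieties}\label{secrat}
\begin{notation}
Write $V=P\oplus P'\oplus S\oplus S'$ with dimensions $2,2,3,3$. Choose non zero
forms $\omega\in\bw2P\dual$, $\omega'\in\bw2P'^{\vee}$, $\epsilon\in S\dual$ and
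$\epsilon'\in S'^{\vee}$. Let $R\subset S$ and $R'\subset S'$ be the kernels of
$\epsilon$ and $\epsilon'$. Put $V_4=P\oplus P'$ and
$$A=P\oplus R\subset V_7=V_4\oplus S,\qquad A'=P'\oplus R'\subset V_7'=V_4\oplus S'.$$
In this section
\begin{equation}\label{special}
\alpha=\omega'\wedge\epsilon+\omega\wedge\epsilon'+\gamma,
\end{equation}
where $\gamma$ is general in the $54$-dimensional space
$\mathcal{G}=S\dual\wedge S'^{\vee}\wedge V\dual$.
\end{notation}
Both flags $A\subset V_7$ and $A'\subset V_7'$ satisfy the condition defining
$\mathcal{D}_{28}$. The situation is symmetric under the exchange of primed and
unprimed letters.

\subsection{Smoothness}
\begin{proposition}\label{smooth}
The varieties $Y_\alpha$ and $Z_\alpha$ are smooth of dimensions $6$ and $4$.
\end{proposition}
\proof We check the two conditions recalled in the introduction, by counting
parameters and conditions on $\gamma$.

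\smallskip
1) Suppose that $\alpha(V_3,V_3,V)=0$, which means that $V_3$ is a singular point of
$\Sigma_\alpha$. By Bertini's theorem $V_3$ is a base point of $\mathcal{G}$. So
either $V_3$ is contained in $V_7$ or $V_7'$, or $S\dual$ and $S'^{\vee}$ have the same
$1$-dimensional image in $V_3\dual$. In the last case $\dim(V_3\cap V_4)=2$.

The space $V_3\cap V_4$ is isotropic for both $\omega$ and $\omega'$. So it has
dimension at most $2$. If it has dimension $2$, it is $\langle p,p'\rangle$ with
$p\in P$, $p'\in P'$. We then write $V_3=\langle p,p',w\rangle$, and denote by $s,s'$ the
components of $w$ in $S,S'$. Up to symmetry there are three cases.
\begin{itemize}
\item[-] $V_3=\langle p,p',w\rangle$ with $s\neq0\neq s'$. There are $2+7$ parameters.
The vanishing of $\alpha(p,w,\cdot)$ and $\alpha(p',w,\cdot)$ on $S\oplus S'$ imposes at
least $10$ independent conditions.
\item[-] $V_3=\langle p,p',w\rangle$ with $s\neq0=s'$. From $\alpha(p',w,P')=0$ we get
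$s\in R$, so there are $2+3$ parameters. The vanishing of the same two forms on $S'$
imposes $6$ conditions.
\item[-] $V_3\subset V_7$ and $\dim(V_3\cap V_4)\leq1$. From $\alpha(V_3,V_3,V_7)=0$ we get
$\dim(V_3\cap A)\geq2$, so there are $8$ parameters. The form $\gamma$ induces an
arbitrary map $\bw2V_7/\bw2V_4\to S'^{\vee}$. So $\alpha(V_3,V_3,S')=0$ imposes $9$
conditions.
\end{itemize}
None of these cases occurs for $\gamma$ general.

\smallskip
2) Let $v=p+p'+s+s'$ be non zero. We bound the codimension in $\mathcal{G}$ of the
condition $\rk\alpha_v\leq4$. We use the following remark. A skew-symmetric matrix
$\left(\begin{smallmatrix}0&M\\-{}^tM&D\end{smallmatrix}\right)$ has rank at least
$2\rk M$, with equality if and only if $D$ vanishes on $\ker M$.
\begin{itemize}
\item[-] Let $s\neq0\neq s'$. As $\gamma$ varies, $\alpha_v$ runs through all the forms
on $V/\CC v$ whose restriction to $V_4$ is $\epsilon(s)\omega'+\epsilon'(s')\omega$.
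Indeed, the contractions of $S\dual\wedge S'^{\vee}$ by $v$ span
$(V/(V_4+\CC v))\dual$. If $\epsilon(s)\epsilon'(s')\neq0$, the reduction along $V_4$
has to vanish, which has codimension $10>9$. The other points $v$ depend on $8$
parameters. For the zero restriction, the remark with a $4\times5$ block gives
codimension $6+3=9$. The forms of rank at most $4$ are a cone, so by
semicontinuity the codimension is at least $9$ for any restriction.
\item[-] Let $s\neq0=s'$. Then $\alpha_v$ runs through all the forms on $V/\CC v$ which
agree on $V_7$ with $(\omega'\wedge\epsilon)_v$. If $v\notin A$, this restriction has
rank $2$. We reduce along a plane of $V_7$, and the remark with a $4\times3$ block
gives codimension $6+1>\dim\PP(V_7)$. If $v\in A$, the restriction is zero, and a
$6\times3$ block must have rank at most $2$. The codimension is at least
$4>\dim\PP(A)$.
\item[-] Let $s=s'=0$. Then
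$\alpha_v=\omega'(p',\cdot)\wedge\epsilon+\omega(p,\cdot)\wedge\epsilon'+m$, where $m$ is
arbitrary in $S\dual\otimes S'^{\vee}$. If $p\neq0\neq p'$, the rank is
$4+2\rk m_{|R\times R'}$, and the codimension is $4>3$. If $p'=0$, the rank is
$2+2\rk m_{|S\times R'}$, and the codimension is $2>1$.
\end{itemize}
So $\rk\alpha_v\geq6$ for all $v\neq0$. \fin

\subsection{A fibration in quintic del Pezzo surfaces}
\begin{proposition}\label{dP5}
The projection $Y_\alpha\dashrightarrow\PP(S)\times\PP(S')$ is dominant. Its generic
fibre is birational, over the function field of the base, to a smooth quintic del
Pezzo surface.
\end{proposition}
\proof Represent a general point of the base by $(s,s')$ with
$\epsilon(s)=\epsilon'(s')=1$. The points over it are
$$v=p+p'+\lambda s+\mu s',\qquad\lambda\mu\neq0.$$
They form an open set of a $\PP_5$. The restriction $\lambda\omega'+\mu\omega$ of
$\alpha_v$ to $V_4$ is non degenerate, and $V=V_4\oplus\CC v\oplus S\oplus R'$. So
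$v\in Y_\alpha$ if and only if the reduction $\beta$ along $V_4$ has rank at most $2$
on $S\oplus R'$. With notation \ref{red},
$$\beta(x,y)=\gamma(v,x,y)+\lambda^{-1}\omega'^{-1}(\theta_x,\theta_y)
+\mu^{-1}\omega^{-1}(\theta_x,\theta_y),$$
where
$$\theta_x=\mu\,\gamma(s',x,\cdot)-\epsilon(x)\,\omega'(p',\cdot)\ \mbox{ for }x\in S,
\qquad\theta_y=\lambda\,\gamma(s,y,\cdot)\ \mbox{ for }y\in R'.$$
Moreover $\gamma_v=\mu\gamma_{s'}$ on $S$, and $\gamma_v=\lambda\gamma_s$ on $R'$.
Define a form $\Delta$ on $S\oplus R'$ by
$$\Delta=\frac\lambda\mu\,\beta\ \mbox{ on }S\times S,\qquad
\Delta=\beta\ \mbox{ on }S\times R',\qquad
\Delta=\frac\mu\lambda\,\beta\ \mbox{ on }R'\times R'.$$
It is obtained from $\frac\lambda\mu\beta$ by rescaling $R'$, so it has the same rank
as $\beta$. The formulas above show that the ten entries of $\Delta$ are
\emph{linear} in $(p,p',\lambda,\mu)$.

Take bases $(r_1,r_2)$ of $R$ and $(r_1',r_2')$ of $R'$.
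\begin{itemize}
\item[-] $\Delta(r_1,r_2)$ and $\Delta(r_1',r_2')$ are combinations of $\lambda$ and $\mu$.
The first contains the term $\lambda\gamma(s',r_1,r_2)$, and the second the term
$\mu\gamma(s,r_1',r_2')$. These two coefficients of $\gamma$ appear nowhere else.
\item[-] Modulo $(\lambda,\mu)$, we have $\Delta(s,r_i)=\pm\gamma(s',r_i,p')$.
\item[-] Modulo $(\lambda,\mu,p')$, we have $\Delta(s,r_i')=\gamma(p,s,r_i')$.
\end{itemize}
So for $\gamma$ general these six entries are coordinates on $\PP_5$. Each of the four
remaining entries $\Delta(r_i,r_j')$ contains the term $\gamma(v,r_i,r_j')$. This
is an arbitrary linear form on $\PP_5$, whose coefficients appear nowhere else. So
$\Delta$ embeds $\PP_5$ as a general linear subspace of $\PP(\bw2(S\oplus R')\dual)$. Its
intersection with $G(2,5)$ is a smooth quintic del Pezzo surface, and the fibre is
the dense open set $\lambda\mu\neq0$. The whole construction is rational in
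$(s,s')$. \fin

\noindent{\it Proof of theorem \ref{rational}: }
A smooth quintic del Pezzo surface is rational over its field of definition
(Enriques, Manin and Swinnerton-Dyer, cf \cite{SB}). So $Y_\alpha$ is smooth and
rational by propositions \ref{smooth} and \ref{dP5}.

It remains to count parameters. Rescaling $\omega$ and $\omega'$, the forms
(\ref{special}) fill an open set of the $56$-dimensional space of all trivectors
satisfying the conditions of the two flags. The stabilizer of $(A,V_7,A',V_7')$ in
$GL(V)$ has dimension $2(4+8+7)=38$, so the pair of flags has an orbit of dimension
$62$. Each flag is determined by the plane $\{V_6\mid A\subset V_6\subset V_7\}$ of
the symplectic fourfold $Z_\alpha$. Such a plane has normal bundle
$\Omega^1_{\PP_2}$, so it is rigid, and $\alpha$ has only finitely many flags. Our
family therefore has dimension $56+62=118$, in a space of dimension $120$. \fin

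\section{The symplectic form on $Z_\alpha$}
Let $\alpha$ be general, and let $V_6$ be a general point of $Z_\alpha$. The map
$x\mapsto\alpha_{x|V_6}$ identifies $Q=V/V_6$ with a general $4$-dimensional subspace
of $\bw2V_6\dual$. The tangent space to $Z_\alpha$ at $V_6$ is
$$T=\ker\,(Q\otimes V_6\dual\to\bw3V_6\dual).$$

\subsection{A Koszul formula}
Put $G=G(3,V_6)\subset\Sigma=\Sigma_\alpha\subset\GG=G(3,V)$. Let $\mathcal{S}$ be the
tautological subbundle of $G$, and $\mathcal{N}$ the normal bundle of $G$ in $\Sigma$.
We have $T\subset H^0(\mathcal{N})$, and an exact sequence:
\begin{equation}\label{normal}
0\to\mathcal{N}\to Q\otimes\mathcal{S}\dual\to\OO_G(1)\to0.
\end{equation}
Its Koszul complex $\mathcal{K}_i=\bw{i}(Q\otimes\mathcal{S}\dual)(2-i)$ is exact, with
cycles $\mathcal{Z}_i=(\bw{i}\mathcal{N})(2-i)$. In particular
$\mathcal{Z}_{11}=\OO_G(-6)=\omega_G$. Composing nine connecting maps, we get
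$$\delta:H^0(\bw2\mathcal{N})\to H^9(\omega_G)=\CC.$$

\begin{proposition}\label{koszul}
The symplectic form on $T$ is a non zero multiple of
$(\varphi,\psi)\mapsto\delta(\varphi\wedge\psi)$.
\end{proposition}
\proof By \cite[section 2]{D-V}, the symplectic form is the image of a class
$\eta\in H^9(\Omega^{11}_\Sigma)$ under the incidence correspondence. So its value on
$(\varphi,\psi)$ is obtained by mapping $\eta$ to
$H^9(\bw2\mathcal{N}\dual\otimes\omega_G)$ and contracting with $\varphi\wedge\psi$.

Let $\xi\in H^1(T_\Sigma(-1))$ be the class of the normal sequence of $\Sigma$ in
$\GG$. As for hypersurfaces of projective space in Griffiths' theory, we claim that
$\xi^9$ spans $H^9((\bw9T_\Sigma)(-9))=H^9(\Omega^{11}_\Sigma)$. For $1\leq k\leq9$, the
product with $\xi$ is, up to sign, the connecting map of
$$0\to\Omega_\Sigma^{10+k}(k-1)\to\Omega_\GG^{11+k}(k)_{|\Sigma}\to
\Omega_\Sigma^{11+k}(k)\to0.$$
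So it is enough to show that the middle term has no $H^{10-k}$. We have
$H^{11-k}(\Omega_\GG^{11+k}(k-1))=0$, by Nakano's theorem if $k>1$, and because
$h^{12,10}(\GG)=0$ if $k=1$. It remains to check that $H^{10-k}(\Omega_\GG^{11+k}(k))=0$.

By \cite{Sn}, if $H^i(\Omega_\GG^j(k))\neq0$, then some partition in the $3\times7$
rectangle has no hook of length $k$ and exactly $i$ hooks of greater length.
Such a partition is given by a set $\Lambda$ of three elements of $\{0,\dots,9\}$.
Its hooks are the pairs $0\leq y<x$ with $x\in\Lambda$, $y\notin\Lambda$, of length
$x-y$. If there is no hook of length $k$, there are three possibilities:
\begin{itemize}
\item[-] all elements of $\Lambda$ are less than $k$, and $i=0$;
\item[-] $\Lambda=\{r,r+k,s\}$ with $r,s<k$, and $i\leq r\leq9-k$;
\item[-] $\Lambda=\{r,r+k,r+2k\}$ with $r<k$, and $i=2r+k-1$.
\end{itemize}
In no case do we have $i=10-k$, in the last one by parity. This proves the claim.

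So $\eta$ is a multiple of $\xi^9$. The image of $\xi$ in $H^1(\mathcal{N}(-1))$ is the
class $\xi_G$ of (\ref{normal}). Hence the symplectic form is a multiple of
$\varphi\wedge\psi\wedge\xi_G^9=\pm\delta(\varphi\wedge\psi)$. \fin

\subsection{Han's conjecture}
By \cite[Proposition 4.1]{Ha}, there is a unique set of five planes
$L_0,\dots,L_4$ of $V_6\dual$ such that $Q$ is a hyperplane of
$\bigoplus\bw2L_i$. The $L_i$ are general, and $Q$ is a general hyperplane of this
sum. Choose generators $u_i$ of $\bw2L_i$ such that
$Q=\{\sum\lambda_iu_i\mid\sum\lambda_i=0\}$. Then
$$T=\Big\{\sum u_i\otimes l_i\ \Big|\ l_i\in L_i,\ \sum l_i=0\Big\},$$
because the right hand side is contained in $T$ and has dimension $4$. The five
planes of \cite[Remark 5.5]{Ha} are the subspaces $\Pi_i=\{l_i=0\}$ of $T$.

\begin{theorem}\label{lagr}
The planes $\Pi_0,\dots,\Pi_4$ are Lagrangian. This property determines the
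symplectic form on $T$ up to a scalar.
\end{theorem}
\proof We have $\Pi_i\subset Q_i\otimes V_6\dual$, where $Q_i\subset Q$ is defined by
$\lambda_i=0$. The pfaffian curve of the net $Q_i$ is a general plane section of
Cayley's four-nodal cubic surface, so it is smooth. By \cite[Proposition 2.4]{Ha},
the points of $G$ which are isotropic for all the forms of $Q_i$ then form a set of
dimension at most $1$. This set is the zero locus of the map
$Q_i\otimes\mathcal{S}\dual\to\OO_G(1)$.

Consider the subcomplex $\mathcal{K}'_j=\bw{j}(Q_i\otimes\mathcal{S}\dual)(2-j)$ of
$\mathcal{K}$, with cycles $\mathcal{Z}'_j$. Locally it is the Koszul complex of $9$
functions defining a set of codimension at least $8$. So it has no homology in
degrees $j\geq2$, and the sequences
$$0\to\mathcal{Z}'_{j+1}\to\mathcal{K}'_{j+1}\to\mathcal{Z}'_j\to0$$
are exact for $j\geq2$. If $\varphi,\psi\in\Pi_i$, then $\varphi\wedge\psi$ is a section
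of $\mathcal{Z}'_2$. By functoriality of connecting maps, $\delta(\varphi\wedge\psi)$
comes from $H^9(\mathcal{Z}'_{11})$. But $\mathcal{K}'_{11}=0$, so $\Pi_i$ is Lagrangian
by proposition \ref{koszul}.

Finally, $T$ is a general $4$-dimensional subspace of $\bigoplus L_i$, since the $L_i$
are general. So the $\Pi_i$ are five general planes of $T$. They impose five
independent conditions on the $6$-dimensional space $\bw2T\dual$. \fin

\end{document}
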